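\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}
\allowdisplaybreaks

\title{Global dynamics of competition models with nonlocal dispersals:
the sharp threshold for nonsymmetric kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two-species Lotka--Volterra competition with nonlocal dispersal, without any
symmetry of the kernels or smallness of the dispersal rates. For each pair of kernels we
find the exact bound $\kappa$ on the product $bc$ of the competition coefficients under which
the linear stability of the semi-trivial steady states determines the global dynamics in
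every environment. If $bc>\kappa$, some environment is bistable, and if $\kappa<bc<1$, some
environment has several positive steady states. We prove that $\kappa=1$ exactly when the
kernels satisfy detailed balance with a common weight, and that $\kappa>0$ exactly when each
kernel is comparable to its transpose. A necessary and sufficient condition is also given for
location-dependent coefficients.
\end{abstract}

\section{Introduction}

Seeds, spores and larvae are carried by wind and water, so the rate of travel from one site to
another is rarely equal to the rate of return. We ask how such asymmetry affects the outcome of
competition in the model
\begin{equation}\label{original}
\begin{cases}
u_t= d \cK[u]  +u(m(x)- u- c v) &\text{in } \bar\Omega\times[0,\infty),\\
v_t= D \cP[v]  +v(M(x)-b u-  v) &\text{in } \bar\Omega\times[0,\infty).
\end{cases}
\end{equation}
Here $\Omega\subset\R^n$ is a bounded, connected, smooth open set, $u,v$ are the densities of
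the competitors, and $d,D,b,c$ are positive constants. Write
$K\phi(x)=\int_\Omega k(x,y)\phi(y)\,dy$ and $K^*\phi(x)=\int_\Omega k(y,x)\phi(y)\,dy$, and
define $P,P^*$ from a kernel $p$ in the same way. The dispersal operators are
$\cK[\phi]=K\phi-a_d\phi$ and $\cP[\phi]=P\phi-a_D\phi$, of either of two types:
\begin{itemize}
\item[\textbf{(N)}] $a_d=K^*1$, $a_D=P^*1$ (no flux);
\item[\textbf{(D)}] $a_d=a_D=1$ (lethal surroundings).
\end{itemize}
Let $X=C(\bar\Omega)$. By $\phi>0$ we mean that $\phi\in X$ is positive on all of
$\bar\Omega$. Our standing assumptions are:
\begin{itemize}
\item[\textbf{(C1)}] $m,M\in X$.
\item[\textbf{(C2)}] $k,p$ are continuous and nonnegative on $\R^n\times\R^n$, are positive on
the diagonal, and have integral $1$ over $\R^n$ in each variable.
\end{itemize}

A steady state $(u,v)\in X\times X$ is \emph{positive} if $u,v>0$. The \emph{semi-trivial}
steady states are those of the form $(u_d,0)$ and $(0,v_D)$ with $u_d,v_D>0$. As usual, they
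are called locally stable, neutrally stable or locally unstable when the invasion exponent
of the absent species, defined in \eqref{PEV}, is negative, zero or positive. A steady state is
\emph{globally asymptotically stable} if it is Lyapunov stable among nonnegative solutions and
attracts in $X\times X$ every solution whose initial data $u_0,v_0\in X$ are both nonnegative
and nonzero.

For weak competition with random diffusion and $m=M$, Lou \cite{Lou} conjectured that local
stability of a steady state forces its global stability. He and Ni \cite{HeNi} proved this for
$bc\le1$ by means of a cubic integral inequality. Bai and Li \cite{BL15} obtained the
corresponding classification for \eqref{original} when $bc\le 1$ and both kernels are
symmetric, and in \cite{BL18} they added the convergence of solutions in the case of a
continuum of steady states.

Less is known without symmetry. Bai and Li \cite{BL20} treated nonsymmetric kernels when
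$bc<1$ and one dispersal rate is small, the smallness depending on the environment. They left
open whether nonsymmetric kernels can produce multiple positive steady states under weak
competition. In related models, the method of He and Ni has been extended to dispersal
operators that become symmetric after a weight is introduced. Zhou and Xiao \cite{ZX} did this
for diffusion with advection along a gradient, under a sufficient bound on $bc$ in terms of the
weights; see also \cite{ZTX}. Chen, Shi, Shuai and Wu \cite{CSSW} did it for patch models with
a cycle-balanced connection matrix.

A general kernel has no symmetrizing weight. Our idea is to use a weight that depends on the
difference of the two steady states under comparison. For each $\phi>0$ there is a unique
$r=r^k_\phi>0$ with
\begin{equation}\label{weight}
r\,K\phi=K^*(r\phi),\qquad \int_\Omega r\phi\,dx=1
\end{equation}
(Lemma \ref{lm-weight}), and $r^p_\psi$ is defined likewise. With $\osc g=\max g-\min g$, put
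\begin{equation}\label{kappa}
\omega=\sup_{\phi,\psi>0}\osc\log\frac{r^k_\phi}{r^p_\psi}\in[0,\infty],
\qquad
\kappa=\min_{\tau\ge0}\left(\frac{\cosh3\tau}{\cosh(\tau+\omega/6)}\right)^2,
\end{equation}
where $\kappa=0$ if $\omega=\infty$. These numbers depend only on $k$, $p$ and $\Omega$.
Taking $\tau=0$ gives an upper bound for $\kappa$. The convexity of $\log\cosh$, applied to
$\tau+\frac\omega6=\frac13(3\tau)+\frac23\cdot\frac\omega4$, gives a lower bound:
\begin{equation}\label{kappa-bounds}
\max\{e^{-\omega^2/24},e^{-\omega/3}\}\le\cosh^{-4/3}(\omega/4)\le\kappa\le\cosh^{-2}(\omega/6).
\end{equation}
For symmetric kernels all the weights are constant, so $\omega=0$ and $\kappa=1$.

\emph{Our first main result} classifies the dynamics for arbitrary kernels and dispersal rates.

\begin{thm}\label{thm-main}
Let \textbf{(C1)}, \textbf{(C2)} hold and $0<bc\le\kappa$. Suppose that \eqref{original}, of
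type \textbf{(N)} or \textbf{(D)}, has both semi-trivial steady states.
\begin{itemize}
\item[(i)] If both are locally unstable, there is exactly one positive steady state, and it is
globally asymptotically stable.
\item[(ii)] If only $(u_d,0)$ is locally unstable, $(0,v_D)$ is globally asymptotically stable.
\item[(iii)] If only $(0,v_D)$ is locally unstable, $(u_d,0)$ is globally asymptotically stable.
\item[(iv)] If neither is locally unstable, then $\omega=0$, $bc=1$, $bu_d=v_D$, and all pairs
$(su_d,(1-s)v_D)$, $0\le s\le1$, are steady states. Each solution with nonnegative, nonzero
$u_0,v_0$ converges exponentially in $X\times X$ to one of these with $0<s<1$.
\end{itemize}
\end{thm}

For symmetric kernels this contains \cite[Theorem 1.1]{BL15} and
\cite[Theorems 1.1 and 1.2]{BL18}, and adds to them the exponential rate and the survival of
both species in (iv).

\emph{Our second main result} says that $\kappa$ is optimal for every single pair of kernels.

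\begin{thm}\label{thm-sharp}
Let \textbf{(C2)} hold, fix $d,D>0$ and either type of operator, and let $bc>\kappa$.
\begin{itemize}
\item[(i)] There are nonconstant $m,M\in X$ for which both semi-trivial steady states of
\eqref{original} exist and are locally stable.
\item[(ii)] If also $bc<1$, there are $m,M\in X$ for which \eqref{original} has at least two
positive steady states.
\end{itemize}
\end{thm}

\emph{Our third main result} describes $\kappa$ directly in terms of the kernels. We say that
$k$ satisfies \emph{detailed balance} with weight $\rho>0$ if
$\rho(x)k(x,y)=\rho(y)k(y,x)$ on $\bar\Omega\times\bar\Omega$. The asymmetry of $k$ is measured
by
\[
a(k)=\inf\{a\ge0:\ k(y,x)\le e^ak(x,y)\text{ for all }x,y\in\bar\Omega\}\in[0,\infty].
\]
By \textbf{(C2)}, there are $\delta>0$ and a partition of $\Omega$ into $N$ measurable cells
such that $k\ge\delta$ on $B\times B$ for each cell $B$. Set
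$C_k=5N^4\delta^{-1}\max_{\bar\Omega\times\bar\Omega}k$, and define $C_p$ in the same way.

\begin{thm}\label{thm-kernels}
Let \textbf{(C2)} hold.
\begin{itemize}
\item[(i)] If $k,p$ satisfy detailed balance with weights $\rho_1,\rho_2$, then
$\omega=\osc\log(\rho_1/\rho_2)$.
\item[(ii)] $\kappa=1$ if and only if $k,p$ satisfy detailed balance with a common weight.
\item[(iii)] $\kappa>0$ if and only if $a(k)$ and $a(p)$ are finite. Moreover,
$\omega\le C_ka(k)+C_pa(p)$.
\end{itemize}
\end{thm}

In particular, the conclusions of Theorem \ref{thm-main} hold under the explicit condition
\[
bc\le\exp\Big(-\tfrac1{24}\big(C_ka(k)+C_pa(p)\big)^2\Big).
\]
Three examples on $\Omega=(0,L)$ show the range of possibilities.
\begin{itemize}
\item Gaussian kernels in $x-y$ with variance $1$ and means $\xi_1,\xi_2$ have the weights
$e^{-2\xi_ix}$, so $\omega=2L|\xi_1-\xi_2|$. For equal drifts of any size, $\kappa=1$.
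\item Let $k=p=\frac12e^{-|x-y-\xi|}$ with $0<\xi<L$. For $x\ge y$ we have
$\log(k(x,y)/k(y,x))=2\min\{x-y,\xi\}$. This is bounded but not additive in $x-y$, so
$0<\kappa<1$ even though the species share one kernel.
\item If $k(x,y)>0=k(y,x)$ for some $x,y\in\bar\Omega$, then $\kappa=0$ whatever $p$ is.
Arbitrarily weak competition can then be bistable.
\end{itemize}
Thus Theorem \ref{thm-sharp}(ii) answers the question of \cite{BL20} affirmatively. Note that
$m$ and $M$ in Theorem \ref{thm-sharp} may differ and may change sign, as is allowed in
\cite{BL15,BL18,BL20}. We do not claim that $\kappa$ is optimal within the smaller class $m=M$.

\emph{Our last main result} concerns the system
\begin{equation}\label{general}
\begin{cases}
u_t= d \cK[u]  +u(m(x)-b_1(x)u- c(x)v),\\
v_t= D \cP[v]  +v(M(x)-b(x)u- c_2(x)v),
\end{cases}
\end{equation}
where $b,c,b_1,c_2\in X$ are positive. For $\phi,\psi>0$ define
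\begin{equation}\label{Gamma}
\av{f}^k_\phi=\frac{\int_\Omega f\,r^k_\phi\phi^2\,dx}{\int_\Omega r^k_\phi\phi^2\,dx},\quad
\Gamma(\phi,\psi)=\frac{\av{c\psi}^k_\phi\,\av{b\phi}^p_\psi}
{\av{b_1\phi}^k_\phi\,\av{c_2\psi}^p_\psi},\quad
\Gamma^*=\sup_{\phi,\psi>0}\Gamma(\phi,\psi).
\end{equation}

\begin{thm}\label{thm-general}
Let \textbf{(C1)}, \textbf{(C2)} hold, and fix $d,D>0$ and either type of operator.
\begin{itemize}
\item[(i)] If $\Gamma^*\le1$ and \eqref{general} has both semi-trivial steady states, the
conclusions of Theorem \ref{thm-main} hold for \eqref{general}, with the three identities in
(iv) replaced by
\begin{equation}\label{degenerate}
b_1u_d=cv_D,\qquad bu_d=c_2v_D.
\end{equation}
\item[(ii)] If $\Gamma^*>1$, there are nonconstant $m,M\in X$ for which both semi-trivial steady
states exist and are locally stable.
\item[(iii)] Suppose that $k,p$ satisfy detailed balance with weights $\rho_1,\rho_2$, and put
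\[
F=c\Big(\frac{\rho_1}{\rho_2b_1^2c_2}\Big)^{1/3},\qquad
G=b\Big(\frac{\rho_2}{\rho_1b_1c_2^2}\Big)^{1/3}.
\]
Then $\Gamma^*\le1$ if and only if there are constants $\lambda>0$, $\theta\in[0,1]$ with
\begin{equation}\label{cubic}
\lambda F(x)t+\lambda^{-1}G(x)t^2\le2\theta+2(1-\theta)t^3
\quad\text{for all }x\in\bar\Omega,\ t\ge0.
\end{equation}
\end{itemize}
\end{thm}

Since $t+t^2\le1+t^3$, condition \eqref{cubic} holds if $\max F\cdot\max G\le1$. For symmetric
kernels this is already weaker than the hypothesis
$\max b\cdot\max c\le\min b_1\cdot\min c_2$ of \cite{BL15,BL18}: it allows, for instance, all
four coefficients to equal one nonconstant function. Sufficient conditions for models with
local diffusion and variable coefficients are given in \cite{GHN,NSW,ZTX}. Mixed local and
nonlocal dispersal is not considered here.

Section 2 collects known facts and the properties of the weights. Theorems \ref{thm-main},
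\ref{thm-sharp} and \ref{thm-kernels} are proved in Sections 3, 4 and 5, and
Theorem \ref{thm-general} in Section 6. Appendix A contains the monotone iteration argument.

\section{Preliminaries}

In this section we work with \eqref{general}, of which \eqref{original} is a special case.
Statements about $k,d$ apply equally to $p,D$.

Since $k$ is positive near the diagonal and $\bar\Omega$ is compact and connected, some power
$K^{N_0}$ has a strictly positive continuous kernel. Suppose that $\xi\ge0$ satisfies
$\xi_t\ge\gamma_0K\xi-C_0\xi$ with $\gamma_0>0$. Iterating the variation of constants formula
$N_0$ times gives
\begin{equation}\label{positivity}
\xi(x,t)\ge\gamma\,(t-t_0)^{N_0}e^{-C_0(t-t_0)}\int_\Omega\xi(y,t_0)\,dy,\qquad t\ge t_0,
\end{equation}
where $\gamma>0$ depends only on $\gamma_0$, $k$ and $\Omega$. Nonnegative solutions of
\eqref{general} are global and bounded. By \eqref{positivity}, a component that is initially
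nonzero is positive for $t>0$. The flow preserves the competitive order, in which
$(u^*,v^*)\le_c(u,v)$ means $u^*\le u$ and $v^*\ge v$.

We quote two results. First, the equation $u_t=d\cK[u]+u(m-b_1u)$ has at most one positive
steady state $u_d$, and if $u_d$ exists it attracts in $X$ all nonnegative nonzero solutions
\cite[Theorem 2.1]{BL18}. Second, for $q\in X$ let $\Lambda(d\cK+q)$ be the supremum of the
real parts of the spectrum of $d\cK+q$ on $X$. Then by \cite{LCW} (see also
\cite[Section 2.2]{BL20}),
\begin{equation}\label{minmax}
\Lambda(d\cK+q)=\sup_{\phi>0}\min_{\bar\Omega}\Big(\frac{d\cK[\phi]}\phi+q\Big)
=\inf_{\phi>0}\max_{\bar\Omega}\Big(\frac{d\cK[\phi]}\phi+q\Big).
\end{equation}
The invasion exponents at $(u_d,0)$ and $(0,v_D)$ are, respectively,
\begin{equation}\label{PEV}
\mu=\Lambda(D\cP+M-bu_d),\qquad \nu=\Lambda(d\cK+m-cv_D).
\end{equation}

We turn to the weights.

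\begin{lem}\label{lm-weight}
For each $\phi>0$, problem \eqref{weight} has exactly one solution $r^k_\phi\in X$, and it is
positive. If $\phi_j,\phi>0$ and $\phi_j\to\phi$ in $L^1(\Omega)$, then
$r^k_{\phi_j}\to r^k_\phi$ uniformly.
\end{lem}

\begin{proof}
The operator $Tr=K^*(r\phi)/K\phi$ is compact and positive on $X$, and $T^{N_0}$ is strongly
positive. By the Krein--Rutman theorem, $T$ has a simple eigenvalue $\lambda>0$ with an
eigenfunction $r>0$. Multiplying $Tr=\lambda r$ by $\phi K\phi$ and integrating gives
$\lambda=1$. This proves the first assertion.

Let $r_j=r^k_{\phi_j}$. Since $\int r_j\phi_j=1$, the functions $K^*(r_j\phi_j)$ are bounded and
equicontinuous, while $K\phi_j\to K\phi>0$ uniformly. Hence $\{r_j\}$ is precompact in $X$.
Every limit point solves \eqref{weight} and so equals $r^k_\phi$.
\end{proof}

In particular $\Gamma$ is continuous. It is also unchanged when $\phi$ or $\psi$ is multiplied
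by a positive constant. The next lemma adds to $\phi$ and $\psi$ spikes that are small in $L^1$
and large in $L^3$. They hardly affect the weights, but they dominate the integrals in $\Gamma$.

\begin{lem}\label{lm-spikes}
Let $\phi,\psi>0$, $r=r^k_\phi$ and $\tilde r=r^p_\psi$. For finitely many distinct
$x_i\in\Omega$ and any $s_i,t_i>0$,
\[
\Gamma^*\ge\frac{\sum_i(cr)(x_i)s_i^2t_i\ \sum_i(b\tilde r)(x_i)s_it_i^2}
{\sum_i(b_1r)(x_i)s_i^3\ \sum_i(c_2\tilde r)(x_i)t_i^3}.
\]
In particular, $\Gamma^*\le1$ implies $bc\le b_1c_2$ on $\bar\Omega$.
\end{lem}

\begin{proof}
Take $0\le\chi\in C_c(\R^n)$ with $\int\chi^3=1$, and put
$\chi_{ij}(x)=j^{n/2}\chi(j(x-x_i))$. For large $j$ these functions have disjoint supports in
$\Omega$, and $\int\chi_{ij}\to0$, $\int\chi_{ij}^2=O(1)$, $\int\chi_{ij}^3=j^{n/2}$. Let
$\phi_j=\phi+\sum_is_i\chi_{ij}$ and $\psi_j=\psi+\sum_it_i\chi_{ij}$. By Lemma \ref{lm-weight},
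for $f\in X$ and $l=0,1,2,3$,
\[
j^{-n/2}\int_\Omega f\,r^k_{\phi_j}\phi_j^{3-l}\psi_j^l\,dx\to\sum_i(fr)(x_i)s_i^{3-l}t_i^l,
\]
and the same holds with $r^p_{\psi_j}$ and $\tilde r$. So $\Gamma(\phi_j,\psi_j)$ tends to the
stated quotient. For a single point the quotient is $(bc/(b_1c_2))(x_1)$.
\end{proof}

For $w>0$ and $h\in X$ define
\begin{align*}
Q^k_wh(x)&=\frac d{w(x)}\int_\Omega k(x,y)w(y)\big(h(y)-h(x)\big)\,dy,\\
J_w(x,y)&=\frac{d\,r^k_w(x)w(x)k(x,y)w(y)}{\int_\Omega r^k_ww^2}.
\end{align*}
For either type of operator and $h>0$, direct calculation gives
\begin{equation}\label{transform}
\frac{d\cK[hw]}{hw}-\frac{d\cK[w]}{w}=\frac{Q^k_wh}{h},
\end{equation}
and hence
\begin{equation}\label{difference}
\frac{d\cK[(1+h)w]}{(1+h)w}-\frac{d\cK[hw]}{hw}=-\frac{Q^k_wh}{h(1+h)}.
\end{equation}
Equation \eqref{weight} says that $\int J_w(x,y)\,dy=\int J_w(y,x)\,dy$. Therefore, for bounded
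measurable $g,h$,
\begin{equation}\label{balance}
\av{g\,Q^k_wh}^k_w=\iint J_w\,g(x)\big(h(y)-h(x)\big),\qquad
\iint J_w\,\big(h(y)-h(x)\big)=0,
\end{equation}
where $\iint$ denotes integration over $\Omega\times\Omega$.

\begin{lem}\label{lm-poisson}
Let $w>0$ and $X_0=\{g\in X:\int_\Omega g=0\}$. For each $f\in X$ there is a unique
$(g,\eta)\in X_0\times\R$ with $Q^k_wg+f=\eta$. Moreover, $\eta=\av{f}^k_w$.
\end{lem}

\begin{proof}
$Q^k_w$ is a compact operator minus multiplication by a positive function, so it is Fredholm of
index zero. If $Q^k_wg=0$, the set where $g$ attains its maximum is open and closed in
$\bar\Omega$, so $g$ is constant. The range therefore has codimension one, and by
\eqref{balance} it equals $\{f:\av{f}^k_w=0\}$.
\end{proof}

The last result of this section reduces the dynamics to a question about ordered steady
states. It is a variant of the scheme in \cite[Section 2]{BL18} and is proved in Appendix A.

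\begin{thm}\label{thm-monotone}
Suppose that $bc\le b_1c_2$ on $\bar\Omega$ and that $u_d,v_D$ exist. Then every positive
steady state of \eqref{general} satisfies $u<u_d$, $v<v_D$, and the following hold.
\begin{itemize}
\item[(i)] If $\mu,\nu>0$ and no two positive steady states $(u,v)$, $(u^*,v^*)$ satisfy
$u>u^*$, $v<v^*$, then there is a unique positive steady state, and it is globally
asymptotically stable.
\item[(ii)] If there is no positive steady state and $\mu>0$ (respectively $\nu>0$), then
$(0,v_D)$ (respectively $(u_d,0)$) is globally asymptotically stable.
\end{itemize}
\end{thm}

\section{Proof of Theorem \ref{thm-main}}

We first compute $\Gamma^*$ for \eqref{original}. We then study steady states and the
degenerate case for the general system \eqref{general}, so that the results can be used again
in Section 6.

\begin{prop}\label{prop-value}
For system \eqref{original}, $\Gamma^*=bc/\kappa$, with the value $\infty$ if $\kappa=0$.
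\end{prop}

\begin{proof}
Let $\phi,\psi>0$, $r=r^k_\phi$, $\tilde r=r^p_\psi$, and put $h=\frac13\log(r/\tilde r)$.

\emph{Lower bound.} For distinct $x_1,x_2\in\Omega$ and $\tau\ge0$, apply Lemma \ref{lm-spikes}
with
\[
s_1=\frac{e^{\tau}}{r(x_1)^{1/3}},\quad t_1=\frac{e^{-\tau}}{\tilde r(x_1)^{1/3}},\quad
s_2=\frac{e^{-\tau}}{r(x_2)^{1/3}},\quad t_2=\frac{e^{\tau}}{\tilde r(x_2)^{1/3}}.
\]
Writing $h_i=h(x_i)$, we get
\[
\frac{\Gamma^*}{bc}\ge
\frac{(e^{h_1+\tau}+e^{h_2-\tau})(e^{-h_1-\tau}+e^{-h_2+\tau})}{4\cosh^23\tau}
=\frac{\cosh^2\big(\tau+\frac{h_1-h_2}2\big)}{\cosh^23\tau}.
\]
The supremum of $(h_1-h_2)/2$ over $\phi,\psi,x_1,x_2$ is $\omega/6$. Hence
$\Gamma^*\ge bc/\kappa$.

\emph{Upper bound.} We may assume $\omega<\infty$. With $\Phi=r^{1/3}\phi$ and
$\Psi=\tilde r^{1/3}\psi$,
\[
\frac{\Gamma(\phi,\psi)}{bc}
=\frac{\int e^h\Phi^2\Psi\ \int e^{-h}\Phi\Psi^2}{\int\Phi^3\ \int\Psi^3}.
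\]
The right side is unchanged if we add a constant to $h$ or rescale $\Phi$ or $\Psi$. So we may
assume $|h|\le\omega/6$ and $\int\Phi^3=\int\Psi^3=1$. Let $\tau(x)=\frac12\log(\Phi/\Psi)$.
Then $\cosh(\tau+h)\le\cosh(|\tau|+\omega/6)\le\kappa^{-1/2}\cosh3\tau$, so
\[
e^h\Phi^2\Psi+e^{-h}\Phi\Psi^2=2(\Phi\Psi)^{3/2}\cosh(\tau+h)\le\kappa^{-1/2}(\Phi^3+\Psi^3).
\]
The two integrals in the numerator thus have sum at most $2\kappa^{-1/2}$, and their product is
at most $1/\kappa$.
\end{proof}

The following lemma replaces the symmetrization step of \cite{BL15}. For a symmetric kernel it
yields the inequality $\int fw^2\le0$ used there, which goes back to \cite{HeNi}. Combining an
adjoint weight with a convex function is in the spirit of relative entropy methods \cite{MMP},
and the inequality in case (b) is a form of the Donsker--Varadhan bound \cite{DV}.

\begin{lem}\label{lm-key}
Let $q,f\in X$, and let $u>0$ solve $d\cK[u]+qu=0$. Assume that either
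\begin{itemize}
\item[(a)] $0<u^*<u$ and $d\cK[u^*]+(q+f)u^*=0$, or
\item[(b)] $u^*=0$ and $\Lambda(d\cK+q+f)\le0$.
\end{itemize}
Put $w=u-u^*$. Then $\av{f}^k_w\le0$. If equality holds, then $f\equiv0$ and $u^*/w$ is
constant.
\end{lem}

\begin{proof}
We drop the indices $k,w$ from $Q$, $J$ and $\av{\cdot}$.

(a) Let $h=u^*/w$ and $H(s)=\log(1+1/s)$. The function $H$ is strictly convex on $(0,\infty)$,
with $H'(s)=-1/(s(1+s))$. By \eqref{difference},
\[
f=\frac{d\cK[u]}u-\frac{d\cK[u^*]}{u^*}=H'(h)\,Qh .
\]
The two identities in \eqref{balance} give
\[
\av f=-\iint J\,\Big[H(h(y))-H(h(x))-H'(h(x))\big(h(y)-h(x)\big)\Big]\le0.
\]
Equality forces $h(x)=h(y)$ whenever $k(x,y)>0$. Then $h$ is locally constant, hence constant,
and $f\equiv0$.

(b) Now $w=u$. By \eqref{minmax} and \eqref{transform}, there are $g_j>0$ with
\begin{equation}\label{approx}
f+Qg_j/g_j\le1/j .
\end{equation}
Let $R_j=g_j(y)/g_j(x)$. Since $\iint J\log R_j=0$ by \eqref{balance}, averaging \eqref{approx}
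gives
\[
\av f+E_j\le1/j,\qquad E_j:=\iint J\,(R_j-1-\log R_j)\ge0 .
\]
Hence $\av f\le0$. If $\av f=0$, then $E_j\to0$. For every $\epsilon>0$ there is $C_\epsilon$
such that $|R-1|\le\epsilon+C_\epsilon(R-1-\log R)$ for all $R>0$. Consequently
$\iint J|R_j-1|\to0$. By \eqref{approx}, the positive part of $f$ satisfies
$\av{f_+}\le1/j+\iint J|R_j-1|\to0$. Thus $f\le0$, and $\av f=0$ gives $f\equiv0$.
\end{proof}

This lets us treat uniqueness, nonexistence and the exclusion of bistability together.

\begin{prop}\label{prop-ordered}
Suppose that $\Gamma^*\le1$ and that $u_d,v_D$ exist. Let $(u,v)$ and $(u^*,v^*)$ be steady
states of \eqref{general} with $u>u^*$ and $v<v^*$, such that
\begin{itemize}
\item $(u,v)$ is positive, or $(u,v)=(u_d,0)$ and $\mu\le0$;
\item $(u^*,v^*)$ is positive, or $(u^*,v^*)=(0,v_D)$ and $\nu\le0$.
\end{itemize}
Then \eqref{degenerate} holds and $\mu=\nu=0$.
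\end{prop}

\begin{proof}
Put $w=u-u^*>0$ and $z=v^*-v>0$. Apply Lemma \ref{lm-key} to $u,u^*$ with $q=m-b_1u-cv$ and
$f=b_1w-cz$. Apply it also to $v^*,v$ with $q=M-bu^*-c_2v^*$ and $f=c_2z-bw$. We obtain
\[
\av{b_1w}^k_w\le\av{cz}^k_w,\qquad \av{c_2z}^p_z\le\av{bw}^p_z .
\]
Since $\Gamma(w,z)\le1$, both are equalities. The lemma then gives
\[
b_1w=cz,\qquad bw=c_2z,\qquad u^*=\alpha w,\qquad v=\beta z,
\]
with constants $\alpha,\beta\ge0$. For $\tau=1+\alpha+\beta$ it follows that
$b_1u+cv=\tau b_1w$ and $bu^*+c_2v^*=\tau c_2z$. The equations for $u=(1+\alpha)w$ and
$v^*=(1+\beta)z$ become
\[
d\cK[w]+w(m-b_1\tau w)=0,\qquad D\cP[z]+z(M-c_2\tau z)=0.
\]
By uniqueness, $u_d=\tau w$ and $v_D=\tau z$, which proves \eqref{degenerate}. Now $u_d$ is a
positive null function of $d\cK+m-cv_D$, so $\nu=0$ by \eqref{minmax}. In the same way $\mu=0$.
\end{proof}

In the degenerate case, the convergence proof in \cite{BL18} uses energy estimates for
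symmetric kernels. We use instead a contraction of the oscillation, as in Doeblin's argument
for Markov chains.

\begin{prop}\label{prop-degenerate}
If \eqref{degenerate} holds, then $(su_d,(1-s)v_D)$ is a steady state for each $s\in[0,1]$.
Each solution of \eqref{general} with nonnegative, nonzero $u_0,v_0$ converges exponentially in
$X\times X$ to one of these with $0<s<1$.
\end{prop}

\begin{proof}
Let $U=u/u_d$, $V=v/v_D$, $A_1=b_1u_d$, $A_2=c_2v_D$, $Q_1=Q^k_{u_d}$ and $Q_2=Q^p_{v_D}$. By
\eqref{transform} and \eqref{degenerate}, the system becomes
\[
U_t=Q_1U+A_1U(1-U-V),\qquad V_t=Q_2V+A_2V(1-U-V).
\]
The first assertion follows. For the second, shift time so that $U,V>0$ for $t\ge0$. Below,
$C$ and $\gamma_i$ denote positive constants that may depend on the solution but not on time.
Put $S(t)=\int_\Omega(U+V)\,dx$, which is bounded.

\emph{Step 1.} Let $I(t)=\av{\log U}^k_{u_d}$. By \eqref{balance} and $R-1\ge\log R$, we have
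$\av{Q_1U/U}^k_{u_d}\ge0$. Hence
\begin{equation}\label{entropy}
I'(t)\ge\av{A_1(1-U-V)}^k_{u_d}\ge\min A_1-CS(t).
\end{equation}
As $I$ is bounded above, $\int_0^\infty S\,dt=\infty$. Since $S'\le CS$, this implies
$\sum_jS(2j)=\infty$.

\emph{Step 2.} The pair $(U,1-V)$ solves the linear cooperative system
\begin{equation}\label{linear}
Y_t=Q_1Y+A_1U(Z-Y),\qquad Z_t=Q_2Z+A_2V(Y-Z),
\end{equation}
and so does every pair of equal constants. Let $\theta^+(t)$ and $\theta^-(t)$ be the largest
and the smallest value taken by the two functions $U(\cdot,t)$ and $1-V(\cdot,t)$. By
comparison, $\theta^+$ is nonincreasing and $\theta^-$ is nondecreasing. We claim that
$E=\theta^+-\theta^-$ satisfies
\begin{equation}\label{contraction}
E(t_0+2)\le(1-\gamma_1S(t_0))E(t_0),\qquad t_0\ge0.
\end{equation}
Suppose that $\int U(\cdot,t_0)\ge S(t_0)/2$; otherwise exchange the roles of the two equations
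in \eqref{linear}. Let $(Y,Z)$ be any nonnegative solution of \eqref{linear} for $t\ge t_0$. By
\eqref{positivity}, on the time interval $[t_0+1,t_0+2]$ we have $U\ge\gamma_2S(t_0)$ and
$Z\ge\gamma_2\int Z(\cdot,t_0)$. Integrate $Y_t\ge-CY+A_1UZ$ over this interval. Since $S$ is
bounded, we find
\[
\min\{Y(x,t_0+2),Z(x,t_0+2)\}\ge\gamma_3S(t_0)\int_\Omega Z(y,t_0)\,dy
\quad\text{for all }x\in\bar\Omega.
\]
Apply this to the solutions
\[
(U-\theta^-(t_0),\,1-V-\theta^-(t_0))\quad\text{and}\quad
(\theta^+(t_0)-U,\,\theta^+(t_0)-1+V).
\]
This bounds $\theta^-(t_0+2)-\theta^-(t_0)$ and $\theta^+(t_0)-\theta^+(t_0+2)$ from below. The
second components of the two solutions add up to $E(t_0)$, so the sum of the two bounds is
\eqref{contraction}.

\emph{Step 3.} By Steps 1 and 2, $E(t)\to0$. Since $|1-U-V|\le E$, we get $S(t)\to|\Omega|$, and
\eqref{contraction} shows that $E$ decays exponentially. The common limit $s$ of $\theta^\pm$
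satisfies $|U-s|\le E$ and $|1-V-s|\le E$. Finally, \eqref{entropy} gives $I'\ge-CE$. Thus $I$
is bounded below and $s>0$. The same argument with $\av{\log V}^p_{v_D}$ gives $s<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Proposition \ref{prop-value}, $\Gamma^*\le1$. So Proposition \ref{prop-ordered} applies, and
by Lemma \ref{lm-spikes} so does Theorem \ref{thm-monotone}.

(i) Let $\mu,\nu>0$. Two positive steady states with $u>u^*$, $v<v^*$ would give $\mu=0$ by
Proposition \ref{prop-ordered}. The conclusion follows from Theorem \ref{thm-monotone}(i).

(ii) Let $\mu>0\ge\nu$. A positive steady state $(u,v)$ would satisfy $u>0$ and $v<v_D$, and
Proposition \ref{prop-ordered} with $(u^*,v^*)=(0,v_D)$ would give $\mu=0$. The conclusion
follows from Theorem \ref{thm-monotone}(ii). Exchanging the species proves (iii).

(iv) Let $\mu,\nu\le0$. Proposition \ref{prop-ordered}, applied to $(u_d,0)$ and $(0,v_D)$,
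gives \eqref{degenerate}, and Proposition \ref{prop-degenerate} describes the dynamics. For
\eqref{original}, the identities \eqref{degenerate} mean that $bc=1$ and $bu_d=v_D$. Hence
$\kappa=1$, and $\omega=0$ by \eqref{kappa-bounds}.
\end{proof}

\section{Proof of Theorem \ref{thm-sharp}}

In both constructions we choose the steady states first and then define $m$ and $M$ from the
equations.

\begin{prop}\label{prop-bistable}
If $\Gamma^*>1$, there are nonconstant $m,M\in X$ such that \eqref{general} has both
semi-trivial steady states and $\mu,\nu<0$.
\end{prop}

\begin{proof}
Choose $\phi,\psi>0$ with $\Gamma(\phi,\psi)>1$. By continuity we may take $b_1\phi$ and
$c_2\psi$ nonconstant. Multiply $\psi$ by a constant lying strictly between
$\av{b_1\phi}^k_\phi/\av{c\psi}^k_\phi$ and the larger number
$\av{b\phi}^p_\psi/\av{c_2\psi}^p_\psi$. Then $f_1=b_1\phi-c\psi$ and $f_2=c_2\psi-b\phi$ satisfy
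$\av{f_1}^k_\phi<0$ and $\av{f_2}^p_\psi<0$. For $\epsilon>0$ let
\[
m=-\frac{d\cK[\phi]}\phi+\epsilon b_1\phi,\qquad M=-\frac{D\cP[\psi]}\psi+\epsilon c_2\psi .
\]
Each of these is constant for at most one $\epsilon$, and $u_d=\epsilon\phi$,
$v_D=\epsilon\psi$. By Lemma \ref{lm-poisson} there is $g\in X$ with
$Q^k_\phi g+f_1=\av{f_1}^k_\phi$. For $\xi=(1+\epsilon g)\phi$, formula \eqref{transform} gives,
uniformly on $\bar\Omega$,
\[
\frac{d\cK[\xi]}\xi+m-cv_D=\frac{\epsilon Q^k_\phi g}{1+\epsilon g}+\epsilon f_1
=\epsilon\av{f_1}^k_\phi+O(\epsilon^2).
\]
By \eqref{minmax}, $\nu<0$ for small $\epsilon$. The same argument with $f_2$ gives $\mu<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
By Proposition \ref{prop-value}, $\Gamma^*>1$. Hence (i) follows from
Proposition \ref{prop-bistable}.

(ii) Since $\Gamma(1,1)=bc<1<\Gamma^*$, there is a continuous path of positive pairs
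$(\phi_\theta,\psi_\theta)$, $0\le\theta\le1$, along which
$\Gamma_\theta=\Gamma(\phi_\theta,\psi_\theta)$ satisfies $\Gamma_0<1<\Gamma_1$. Write
$Q_1,\av{\cdot}_1$ for $Q^k_{\phi_\theta},\av{\cdot}^k_{\phi_\theta}$ and $Q_2,\av{\cdot}_2$ for
$Q^p_{\psi_\theta},\av{\cdot}^p_{\psi_\theta}$. After multiplying $\psi_\theta$ by a continuous
positive function of $\theta$, we may assume that $\av{\phi_\theta}_1=c\av{\psi_\theta}_1$. For
$(\theta,\sigma)\in[0,1]\times[\frac12,2]$ put
\[
f_1=\phi_\theta-c\sigma\psi_\theta,\qquad f_2=\sigma\psi_\theta-b\phi_\theta .
\]
Then $\av{f_1}_1=(1-\sigma)\av{\phi_\theta}_1$ and
$\av{f_2}_2=(\sigma-\Gamma_\theta)\av{\psi_\theta}_2$.

For $i=1,2$ we seek $(g_i,\eta_i)\in X_0\times\R$ with
\begin{equation}\label{reduced}
Q_ig_i+(f_i-\eta_i)(1+\epsilon g_i)(2+\epsilon g_i)=0,
\end{equation}
that is,
\[
Q_ig_i-2\eta_i=-2f_i-\epsilon(f_i-\eta_i)(3g_i+\epsilon g_i^2).
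\]
By Lemma \ref{lm-poisson}, the left side is an isomorphism from $X_0\times\R$ onto $X$. It
depends continuously on $\theta$, so its inverse is uniformly bounded. For small $\epsilon>0$,
the contraction principle therefore gives solutions that are continuous in $(\theta,\sigma)$
and bounded uniformly in $(\theta,\sigma,\epsilon)$. Averaging the equation shows that
$\eta_i=\av{f_i}_i+O(\epsilon)$. Thus, uniformly on the rectangle,
\[
\frac{\eta_1}{\av{\phi_\theta}_1}=1-\sigma+O(\epsilon),\qquad
\frac{\eta_1}{\av{\phi_\theta}_1}+\frac{\eta_2}{\av{\psi_\theta}_2}
=1-\Gamma_\theta+O(\epsilon).
\]
For small $\epsilon$, the first function has opposite signs on the sides $\sigma=\frac12$ and
$\sigma=2$, and the second has opposite signs on the sides $\theta=0$ and $\theta=1$. By the
Poincar\'e--Miranda theorem, $\eta_1=\eta_2=0$ at some point $(\theta,\sigma)$.

At this point the functions $h_i=1+\epsilon g_i$ are positive, and \eqref{reduced} reads
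$Q_ih_i=-\epsilon f_ih_i(1+h_i)$. Set $w=\epsilon\phi_\theta$, $z=\epsilon\sigma\psi_\theta$ and
\[
u=(1+h_1)w,\qquad u^*=h_1w,\qquad v=h_2z,\qquad v^*=(1+h_2)z .
\]
Since $Q^k_w=Q_1$ and $Q^p_z=Q_2$, formula \eqref{difference} gives
\[
\frac{d\cK[u]}u-\frac{d\cK[u^*]}{u^*}=w-cz,\qquad
\frac{D\cP[v^*]}{v^*}-\frac{D\cP[v]}{v}=z-bw .
\]
It follows that the distinct positive pairs $(u,v)$ and $(u^*,v^*)$ are both steady states of
\eqref{original} for $m=u+cv-d\cK[u]/u$ and $M=bu+v-D\cP[v]/v$.
\end{proof}

\section{Proof of Theorem \ref{thm-kernels}}

The main point is an estimate of $r^k_\phi$ that is uniform in $\phi$. The function $\phi$ may
be arbitrarily small on large sets, and $k$ may vanish away from the diagonal.

\begin{prop}\label{prop-harnack}
The number $\omega_k=\sup_{\phi>0}\osc\log r^k_\phi$ satisfies $a(k)\le\omega_k\le C_ka(k)$.
\end{prop}

\begin{proof}
Let $\phi>0$ and $r=r^k_\phi$. Taking for $h$ in \eqref{balance} the indicator function of a
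measurable set $S\subset\Omega$, we get
\begin{equation}\label{cut}
\int_S\int_{\Omega\setminus S}\big[k(x,y)r(x)-k(y,x)r(y)\big]\phi(x)\phi(y)\,dy\,dx=0 .
\end{equation}

\emph{Lower bound.} Suppose that $\omega_k<\infty$. By \eqref{cut},
\[
\int_S\int_{\Omega\setminus S}\big[e^{\omega_k}k(x,y)-k(y,x)\big]\phi(x)\phi(y)\,dy\,dx\ge0
\]
for all $\phi>0$. Given distinct $x_0,y_0\in\Omega$, let $S$ be a small ball about $x_0$, and
let $\phi\,dx$ converge weakly to the sum of the unit masses at $x_0$ and $y_0$. We obtain
$k(y_0,x_0)\le e^{\omega_k}k(x_0,y_0)$. By continuity, $a(k)\le\omega_k$.

\emph{Upper bound.} Let $a=a(k)<\infty$. If $a=0$, then $k$ is symmetric and $r$ is constant.
So assume that $a>0$ and that $g=\log(r/\min r)$ is not identically zero. Put
$\Theta=N^2\delta^{-1}\max k\ge1$, and let
\[
A_j=\{x\in\Omega: ja\le g(x)<(j+1)a\},\qquad e_j=\int_{A_j}\phi\,dx,\qquad
L=\lceil \max g/a\rceil .
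\]
Since $\Omega$ is connected and $g$ is continuous, $e_j>0$ for $0\le j\le L-1$. For each such
$j$, choose a cell $B(j)$ of the partition with $\int_{A_j\cap B(j)}\phi\ge e_j/N$.

Use \eqref{cut} with $S=\{g\ge ja\}$. Since $k(y,x)\le e^ak(x,y)$,
\[
\int_S\int_{\Omega\setminus S}k(x,y)\big[e^{g(x)}-e^{g(y)+a}\big]\phi(x)\phi(y)\,dy\,dx\le0 .
\]
The bracket can be negative only for $(x,y)\in A_j\times A_{j-1}$, where it is at least
$-e^{ja}(e^a-1)$. On $A_l\times A_i$ it is at least $e^{la}-e^{(i+2)a}$. Therefore, whenever
$0\le i<j\le l\le L-1$, $l-i\ge3$ and $B(i)=B(l)$,
\begin{equation}\label{layers}
e^{(l-j)a}\big(1-e^{-(l-i-2)a}\big)\,e_i\,e_l\le\Theta\,(e^a-1)\,e_{j-1}\,e_j .
\end{equation}

Label each index $i\in\{0,\dots,L-2\}$ by the pair $(B(i),B(i+1))$. Suppose that $i<l$ have the
same label and that $q=l-i-2\ge1$. Apply \eqref{layers} to the layers $i,l$ with $j=i+1$, and
to the layers $i+1,l+1$ with $j=l+1$. This gives
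\begin{align*}
e^{(q+1)a}(1-e^{-qa})\,e_l&\le\Theta\,(e^a-1)\,e_{i+1},\\
(1-e^{-qa})\,e_{i+1}&\le\Theta\,(e^a-1)\,e_l .
\end{align*}
When these inequalities are multiplied, all dependence on $\phi$ cancels and we are left with
$\sinh(qa/2)\le\Theta\sinh(a/2)$. As $\sinh(qa/2)\ge q\sinh(a/2)$, we conclude that
$q\le\Theta$.

Hence each of the at most $N^2$ labels occurs at most $\Theta+3$ times. So
$L\le N^2(\Theta+3)+1\le5N^2\Theta=C_k$, and $\osc\log r=\max g\le La\le C_ka$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-kernels}]
(i) Detailed balance gives $\rho_1K\phi=K^*(\rho_1\phi)$, so every $r^k_\phi$ is a multiple of
$\rho_1$. Likewise every $r^p_\psi$ is a multiple of $\rho_2$.

(ii) By \eqref{kappa-bounds}, $\kappa=1$ is equivalent to $\omega=0$. A common weight gives
$\omega=0$ by (i). Conversely, if $\omega=0$, then all $r^k_\phi$ and $r^p_\psi$ are multiples of
one function $\rho>0$. By \eqref{weight},
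\[
\int_\Omega\big[\rho(x)k(x,y)-\rho(y)k(y,x)\big]\phi(y)\,dy=0
\]
for all $x\in\bar\Omega$ and $\phi>0$. So the bracket vanishes identically. The same holds
for $p$.

(iii) By \eqref{kappa-bounds}, $\kappa>0$ is equivalent to $\omega<\infty$. The definition of
$\omega$ gives
\[
\omega\le\omega_k+\omega_p,\qquad \omega_k\le\omega+\osc\log r^p_1,\qquad
\omega_p\le\omega+\osc\log r^k_1 .
\]
Both assertions now follow from Proposition \ref{prop-harnack}.
\end{proof}

\section{Models with location-dependent coefficients}

\begin{proof}[Proof of Theorem \ref{thm-general}]
The proof of Theorem \ref{thm-main} used the special form of \eqref{original} only to obtain
$\Gamma^*\le1$ and to rewrite \eqref{degenerate}. It therefore proves (i). Part (ii) is
Proposition \ref{prop-bistable}.

(iii) The weights $r^k_\phi$ and $r^p_\psi$ are multiples of $\rho_1$ and $\rho_2$. With
$\Phi=(\rho_1b_1)^{1/3}\phi$ and $\Psi=(\rho_2c_2)^{1/3}\psi$,
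\[
\Gamma(\phi,\psi)=\frac{\int F\Phi^2\Psi\ \int G\Phi\Psi^2}{\int\Phi^3\ \int\Psi^3}.
\]
Assume \eqref{cubic}, and normalize $\int\Phi^3=\int\Psi^3=1$. Put $t=\Psi/\Phi$ in
\eqref{cubic}, multiply by $\Phi^3$ and integrate. This gives
$\lambda\int F\Phi^2\Psi+\lambda^{-1}\int G\Phi\Psi^2\le2$, and so $\Gamma(\phi,\psi)\le1$.

Conversely, assume $\Gamma^*\le1$. Let $\mathcal C\subset\R^4$ be the convex cone generated by
the vectors $(F(x)t,G(x)t^2,1,t^3)$ with $x\in\bar\Omega$, $t\ge0$. After the same change of
variables, Lemma \ref{lm-spikes} shows that $y_1y_2\le y_3y_4$ for every positive combination
$y$ of such vectors with distinct $x_i\in\Omega$ and $t_i>0$. By continuity this holds for all
$y\in\mathcal C$. Hence $\mathcal C$ does not meet the open convex set
\[
\mathcal O=\{y\in\R^4:\ y_1>0,\ y_1y_2>1,\ y_3<1,\ y_4<1\}.
\]
So there is a nonzero functional $\ell(y)=\alpha_1y_1+\alpha_2y_2-\alpha_3y_3-\alpha_4y_4$ with
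$\ell\le0$ on $\mathcal C$ and $\ell\ge0$ on $\mathcal O$. The second property gives
$\alpha_i\ge0$ for all $i$ and $\alpha_3+\alpha_4\le2\sqrt{\alpha_1\alpha_2}$. The first gives
\[
\alpha_1F(x)t+\alpha_2G(x)t^2\le\alpha_3+\alpha_4t^3 .
\]
If $\alpha_3+\alpha_4=0$, this would force $\ell=0$. Thus $\alpha_3+\alpha_4>0$ and
$\alpha_1\alpha_2>0$. Dividing by $\sqrt{\alpha_1\alpha_2}$ yields \eqref{cubic} with
$\lambda=\sqrt{\alpha_1/\alpha_2}$ and $\theta=\alpha_3/(\alpha_3+\alpha_4)$.
\end{proof}

\appendix
\section{Monotone iteration}

The argument follows the upper and lower solution method of \cite{BL18}. The use of
$bc\le b_1c_2$ to obtain continuity of the limit goes back to \cite[Lemma 4.1]{HNS}.

\begin{proof}[Proof of Theorem \ref{thm-monotone}]
\emph{Step 1: strict ordering.} Let $(u^*,v^*)\le_c(u,v)$ be nonnegative steady states in
$X\times X$. Then $w=u-u^*\ge0$ and $z=v^*-v\ge0$ satisfy
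\begin{equation}\label{wz}
dKw+q_1w+cu^*z=0,\qquad DPz+q_2z+bvw=0
\end{equation}
for some $q_1,q_2\in X$. By \eqref{positivity}, each of $w,z$ is either positive or identically
zero. If both steady states are positive, \eqref{wz} shows that $w\equiv0$ if and only if
$z\equiv0$. So they are either equal or strictly ordered.

For any positive steady state $(u,v)$, comparison with the single-species equations gives
$(0,v_D)\le_c(u,v)\le_c(u_d,0)$. Applying \eqref{wz} to these two ordered pairs, we get
$v<v_D$ and $u<u_d$.

\emph{Step 2: monotone solutions.} Let $\mu>0$. By \eqref{minmax} there is $\psi>0$ with
$D\cP[\psi]+(M-bu_d)\psi\ge\frac\mu2\psi$. Fix $\epsilon,\delta_0>0$ such that
$\epsilon bu_d+\delta_0c_2\psi<\mu/2$ and $\delta_0\psi<v_D$. For $0<\delta\le\delta_0$, let
$W^+_\delta(t)$ be the solution starting from $((1+\epsilon)u_d,\delta\psi)$. At $t=0$ it
satisfies $u_t<0<v_t$. Hence its first component is nonincreasing in time and its second is
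nondecreasing. It converges pointwise on $\bar\Omega$ to a bounded measurable pair $(u,v)$ with
$v\ge\delta\psi$. By dominated convergence, $(u,v)$ solves the stationary equations at every
point. Along the solution the first component is positive and has nonpositive time derivative,
so the limit also satisfies
\begin{equation}\label{sign}
b_1u+cv+da_d-m\ge0\quad\text{on }\bar\Omega.
\end{equation}

We show that $(u,v)$ is continuous. The functions $Ku$ and $Pv$ are continuous, and $Pv>0$. For
$s\ge0$ let $V(x,s)$ be the unique positive root of
\[
DPv(x)/V+M(x)-Da_D(x)-b(x)s-c_2(x)V=0.
\]
Then $V$ is continuous, $v(x)=V(x,u(x))$, and $\partial_sV>-b/c_2$. Since $bc\le b_1c_2$, the
function $R(x,s)=b_1s+cV(x,s)+da_d-m$ is strictly increasing in $s$. By the first stationary
equation and \eqref{sign}, the number $s=u(x)$ satisfies
\[
s\ge0,\qquad R(x,s)\ge0,\qquad sR(x,s)=dKu(x).
\]
These conditions determine $s$ uniquely and define a closed set of pairs $(x,s)$. Thus the
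bounded function $u$ has a closed graph and is continuous, and then so is $v$. By Dini's
theorem, $W^+_\delta(t)$ converges in $X\times X$. Its limit $E^+_\delta=(u,v)$ is either a
positive steady state or $(0,v_D)$.

If $\nu>0$, we obtain in the same way solutions $W^-_\delta(t)$ starting from
$(\delta\phi,(1+\epsilon)v_D)$, where $\delta_0\phi<u_d$. They increase in the order $\le_c$ and
converge in $X\times X$ to steady states $E^-_\delta$.

\emph{Step 3: conclusion.} In case (i), $E^-_{\delta'}\le_cE^+_\delta$ for all small
$\delta,\delta'$, so all these limits are positive. By Step 1 and the hypothesis, they coincide
with a single steady state $E$. In case (ii) with $\mu>0$, we have $E^+_\delta=E:=(0,v_D)$. In
this case let $W^-_\delta(t)$ denote the solution starting from $(0,(1+\epsilon)v_D)$, which
also converges to $E$.

In both cases, the solutions starting in the order interval
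$I_\delta=[W^-_\delta(0),W^+_\delta(0)]$ converge to $E$, uniformly with respect to the initial
data. A solution with nonnegative, nonzero $u_0,v_0$ satisfies $0<u<(1+\epsilon)u_d$ and
$0<v<(1+\epsilon)v_D$ at some time, by comparison with the single-species equations. At that
time it lies in $I_\delta$ for small $\delta$, so it converges to $E$. This also proves the
uniqueness in (i). Finally, for small $\delta$ the set $I_\delta$ is a neighbourhood of $E$
among nonnegative pairs. Uniform convergence on $I_\delta$, together with continuous dependence
on bounded time intervals, gives Lyapunov stability. The case $\nu>0$ of (ii) follows by
exchanging the species.
\end{proof}

\end{document}
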